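\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Lset}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\betasup}{\bar\beta}
\newcommand{\betainf}{\underline{\beta}}
\newcommand{\rsup}{\bar r}
\newcommand{\rinf}{\underline{r}}
\newcommand{\alphamin}{\underline{\alpha}}

\title{A short proof of the adaptive testing rate in convolution models with polynomially smooth noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

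\begin{document}
\maketitle

\begin{abstract}
A density $f$ is observed through additive noise with a known, polynomially smooth distribution, and the hypothesis $f=f_0$ is tested against $\Lset_2$-alternatives of unknown smoothness. Butucea, Matias and Pouet found the optimal rate for this problem: adaptation replaces the sample size $n$ by $n/\sqrt{\log\log n}$. We give a short, self-contained proof of their theorem, for their test and under a weaker assumption on the noise.

For the upper bound, we stop a martingale whose value controls its own conditional variance. This replaces the Berry--Esseen theorem and the general concentration inequalities for $U$-statistics. For the lower bound, a single operator norm estimate controls all pairs of scales in a mixture of alternatives. As a by-product, the $\log\log\log n$ loss that they obtained for supersmooth densities is shown to be unavoidable.

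\medskip
\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte et autonome du th\'eor\`eme de Butucea, Matias et Pouet sur la vitesse adaptative de test en pr\'esence d'un bruit polynomial. La borne sup\'erieure repose sur une martingale arr\^et\'ee, la borne inf\'erieure sur une seule majoration de norme d'op\'erateur. Nous en d\'eduisons aussi que la perte en $\log\log\log n$ du cas super-r\'egulier est in\'evitable.
\end{abstract}

\section{Introduction}

\subsection*{Convolution model}

The data are $Y_j=X_j+\varepsilon_j$, $1\le j\le n$, where all the variables on the right are independent, each $X_j$ has the unknown density $f$ and each $\varepsilon_j$ has the known density $g$. Thus $Y_j$ has density $p=f*g$. We write $\Phi^w(u)=\int e^{iux}w(x)\,dx$ for the Fourier transform of $w$. Throughout, the noise is \textbf{polynomially smooth}: $\Phi^g$ has no zero and, for some $c_g>0$ and $\sigma>1$,
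\begin{equation}\label{poly}
|\Phi^g(u)|\sim c_g|u|^{-\sigma},\qquad |u|\to\infty .
\end{equation}
The smoothness of $f$ is described by a triple $\tau=(\alpha,r,\beta)$ of nonnegative numbers. Put
\[
\|w\|_\tau^2=\frac1{2\pi}\int|\Phi^w(u)|^2|u|^{2\beta}e^{2\alpha|u|^r}du ,
\]
and let $\cF(\tau,L)$ be the set of probability densities with $\|f\|_\tau^2\le L$. This is a Sobolev class if $r=0$ and a supersmooth class if $r>0$. The problem is to test $H_0:f=f_0$ without knowing $\tau$.

\subsection*{Adaptive tests in the convolution model}

For known $\tau$, the minimax rate of testing is due to Butucea \cite{But}. With direct observations, ignorance of the smoothness costs a power of $\log\log n$, as shown by Spokoiny \cite{Spo} for Gaussian white noise and by Ingster \cite{Ing} for densities. The corresponding result in the convolution model is the main theorem of Butucea, Matias and Pouet \cite[Theorem~1]{BMP07}; see also the journal version \cite{BMP09}. Each half of that theorem has one difficult step.

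In the upper bound, about $\log n$ degenerate $U$-statistics must be controlled at once, so a Gaussian tail is needed up to $\sqrt{\log\log n}$ standard deviations. In \cite{BMP07} it comes from a non-uniform Berry--Esseen theorem, based on Skorokhod embedding, and from fourth moment estimates partly taken from earlier papers. The usual route today is the exponential inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ} or of Houdr\'e and Reynaud-Bouret \cite{HRB}. It is followed in \cite{FL} for direct observations and in \cite{SJ} for convolution on the circle; see also \cite{JN} for multiplicative errors. These inequalities rest on Talagrand's inequality for empirical processes, and their use requires bounds on four norms of the kernel.

In the lower bound, random perturbations of $f_0$ at many scales are mixed, and the interaction between different scales must be controlled. In \cite{BMP07} the grid of scales is split into well separated subgrids, following \cite{GP}. The interactions are then estimated entry by entry with Taylor's formula and combined through a moment expansion. Later lower bounds concern the uniform null density on the sphere \cite{LP}, on the circle \cite{SJ} and, for direct observations, on the cube \cite{Kim}, where bounds on cross-scale Gram matrices are used. On the line the null density cannot be constant, and disjoint frequency bands do not give orthogonal likelihood ratios. We know of no proof in this setting other than the original one.

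Our purpose is to replace both steps by short elementary arguments. For the first, the $U$-statistic is the martingale $W_k=\sum_{i<j\le k}\langle\xi_i,\xi_j\rangle$ built on independent vectors $\xi_j$. The conditional variance of its next increment is at most
\[
\|\xi_1+\dots+\xi_k\|^2=\sum_{j\le k}\|\xi_j\|^2+2W_k .
\]
So the variance is under control until $W_k$ itself is large, and it is enough to stop there. For the second, the interaction of two scales is a bilinear form in two vectors of random signs. We integrate out the longer vector and use only the Euclidean length of the shorter one. The difference in dimension alone makes the interaction decay geometrically, so no cancellation between scales has to be found. The resulting proof uses no probabilistic inequality deeper than those of Markov and Chebyshev.

Several ingredients are borrowed. The test and the decomposition of its statistic are those of \cite{But,BMP07}, and our variance bound is of the kind used in \cite{SJ,JN}. The martingale structure of degenerate $U$-statistics was exploited by Hall \cite{Hall}, and the exponential bound for a martingale is Bernstein's method, as in Freedman \cite{Fre}. The closest use of our stopping argument that we know is Li's analysis of sequential random projections \cite{Li}, where the process is also stopped at the first failure of the bound to be proved. Mixtures over signs and scales, and their study by second moments, are due to Ingster \cite{Ing} and Spokoiny \cite{Spo}. Our perturbations are modelled on Meyer's wavelet \cite{Mey}.

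\subsection*{Notation, definitions, assumptions}

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\Lset_2(\Rset)$, and $|\cdot|$ for the Euclidean norm. The law of the sample is $\pr_f$, with $\pr_0=\pr_{f_0}$ and $p_0=f_0*g$. Fix $L>0$, $\alphamin>0$, $0\le\betainf<\betasup$ and $0<\rinf\le\rsup\le2$, and let
\[
\cT_0=[\alphamin,\infty)\times\{0\}\times[\betainf,\betasup],\qquad
\cT_1=[\alphamin,\infty)\times[\rinf,\rsup]\times[\betainf,\betasup].
\]
Given a set $\cT$ of parameters, rates $\psi_{n,\tau}$ and a constant $\cC>0$, the alternative is
\[
H_1(\cC,\cT)=\bigcup_{\tau\in\cT}\big\{f\in\cF(\tau,L):\|f-f_0\|_2^2\ge\cC\psi_{n,\tau}^2\big\}.
\]
A test $\Delta$ rejects $H_0$ when $\Delta=1$, and its risk is
\[
R_n(\Delta,\cC,\cT)=\pr_0(\Delta=1)+\sup_{f\in H_1(\cC,\cT)}\pr_f(\Delta=0).
\]
Two further assumptions are used, for lower bounds only.

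\medskip
\noindent\textbf{Assumption (T)} For some $c_0>0$ and all $x\in\Rset$, $f_0(x)\ge c_0/(1+x^2)$.

\medskip
\noindent\textbf{Assumption (P$'$)} Outside a bounded interval, $\Phi^g$ is continuously differentiable, and $(\Phi^g)'(u)=O(|u|^{-\sigma})$ as $|u|\to\infty$.

\begin{remark}
Assumption (T) is that of \cite{BMP07}. Their Assumption (P) asks for three continuous derivatives, the first two being $O(|u|^{-\sigma-1})$ and $O(|u|^{-\sigma-2})$. It implies (P$'$).
\end{remark}

\subsection*{Roadmap}

Section~\ref{sec:results} describes the test and states the results. Section~\ref{sec:aux} states the tail bound for $U$-statistics. Section~\ref{sec:proofs} contains the whole proof of the main theorem, including that bound. The by-product for supersmooth $f_0$ is proved in the appendix.

\section{Testing rates under polynomially smooth noise}\label{sec:results}

For $0<h\le1$, define real functions $J_h$ and $K_h$ by $\Phi^{J_h}(u)=1_{|u|\le1/h}$ and $\Phi^{K_h}=\Phi^{J_h}/\Phi^g$. Put
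\[
T_{n,h}=\frac2{n(n-1)}\sum_{1\le j<k\le n}\big\langle K_h(\cdot-Y_j)-f_0,\,K_h(\cdot-Y_k)-f_0\big\rangle .
\]
A finite family of bandwidths $h_i$ and thresholds $t_i^2$, together with a constant $\cC^\star$, defines the test
\begin{equation}\label{test}
\Delta_n^\star=1\quad\Longleftrightarrow\quad |T_{n,h_i}|>\cC^\star t_i^2\ \text{ for some } i .
\end{equation}
When $f_0$ is a Sobolev density, the family chosen in \cite{BMP07} is the following. Let $N=\lceil\log n\rceil$, let $\betainf=\beta_1<\dots<\beta_N=\betasup$ be equally spaced, and set
\[
\lambda_n=\log\log n,\qquad h(\beta)=\big(n/\sqrt{\lambda_n}\big)^{-2/(4\beta+4\sigma+1)} .
\]
Then take
\begin{equation}\label{grid}
h_i=h(\beta_i),\quad t_i=h_i^{\beta_i}\quad(1\le i\le N),\qquad
h_{N+1}=n^{-2/(4\betasup+4\sigma+1)},\quad t_{N+1}=h_{N+1}^{\betasup}.
\end{equation}

\begin{theorem}[Butucea, Matias and Pouet]\label{th:main}
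Let $f_0\in\cF(\tau_0,L)$, where $\tau_0=(\alpha_0,0,\betasup)\in\cT_0$, and let
\[
\psi_{n,\tau}=\Big(\frac n{\sqrt{\log\log n}}\Big)^{-2\beta/(4\beta+4\sigma+1)}\ \text{ on }\cT_0,
\qquad
\psi_{n,\tau}=n^{-2\betasup/(4\betasup+4\sigma+1)}\ \text{ on }\cT_1 .
\]
For every $\epsilon\in(0,1)$ and every large enough $\cC^\star$, there is $\cC^0$ such that the test given by \eqref{test} and \eqref{grid} satisfies
\begin{equation}\label{up}
\limsup_{n\to\infty}R_n(\Delta_n^\star,\cC,\cT_0\cup\cT_1)\le\epsilon\qquad\text{for all }\cC>\cC^0 .
\end{equation}
Suppose in addition that $f_0\in\cF(\tau_0,cL)$ with $0<c<1$, and that {\rm(T)} and {\rm(P$'$)} hold. Then there is $\cC_0>0$ such that, with the infimum taken over all tests,
\begin{equation}\label{low}
\liminf_{n\to\infty}\,\inf_\Delta R_n(\Delta,\cC,\cT_0)\ge1\qquad\text{for all }0<\cC<\cC_0 .
\end{equation}
\end{theorem}

The parameter sets allowed in \cite{BMP07} are all contained in $\cT_0\cup\cT_1$. As in the original proof, $\cC^\star$ is chosen after $\epsilon$. The condition $\betainf<\betasup$ is implicit in the original grid. If $\betainf=\betasup>0$, our proof of \eqref{up} is unchanged, but there is nothing to adapt to and the last statistic alone avoids the loss.

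\medskip
When $f_0$ is supersmooth and $\rinf<\rsup$, the test of \cite{BMP07} keeps the first $N$ pairs in \eqref{grid} and replaces the last one by $N'=\lceil\lambda_n/(\rsup-\rinf)\rceil$ new pairs. Let $\rinf=r_1<\dots<r_{N'}=\rsup$ be equally spaced, fix $0<c_1\le\alphamin$, and put
\begin{equation}\label{grid2}
h_{N+i}=\Big(\frac{\log n}{2c_1}\Big)^{-1/r_i},\quad t_{N+i}=\psi_n(r_i),\quad\text{where}\quad
\psi_n(r)^2=\frac{(\log n)^{(4\sigma+1)/(2r)}}n\sqrt{\log\lambda_n}.
\end{equation}

\begin{theorem}\label{th:super}
Let $f_0\in\cF(\tau_0,L)$, where $\tau_0=(\alpha_0,\rsup,\beta_0)\in\cT_1$ and $\rinf<\rsup$. Let $\psi_{n,\tau}$ be as in Theorem~\ref{th:main} on $\cT_0$ and equal to $\psi_n(r)$ on $\cT_1$. Then the upper bound \eqref{up} holds for the modified test. If moreover $f_0\in\cF(\tau_0,cL)$ with $0<c<1$, and {\rm(T)} and {\rm(P$'$)} hold, then \eqref{low} holds with $\cT_1$ in place of $\cT_0$.
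\end{theorem}

The first assertion is \cite[Theorem~2]{BMP07}. The second shows that the factor $(\log\log\log n)^{1/4}$ in the rate cannot be removed, a point left open there. For related lower bounds with a uniform null density on the circle, see \cite{SJ}.

\section{Auxiliary result: a Gaussian tail for degenerate $U$-statistics}\label{sec:aux}

We only need kernels that are scalar products, and only moderate deviations. In this range two conditions suffice: a bound on the vectors and a bound on their covariance.

\begin{proposition}\label{prop:tail}
Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in a real separable Hilbert space, and let $0<d\le\sqrt n$. Suppose that, for every $k$ and every vector $w$,
\[
\|\xi_k\|^2\le d\qquad\text{and}\qquad\esp\langle\xi_k,w\rangle^2\le\|w\|^2 .
\]
Then, for $0<x\le\sqrt d$,
\[
\pr\Big(\Big|\sum_{1\le j<k\le n}\langle\xi_j,\xi_k\rangle\Big|>xn\sqrt d\Big)\le2e^{-x^2/12}.
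\]
\end{proposition}

In Theorem~\ref{th:main}, $d$ is an inverse bandwidth, hence of polynomial size and at most $n^{2/5}$, while $x=O(\sqrt{\log\log n})$. Both restrictions are therefore harmless.

\section{Proofs}\label{sec:proofs}

The letter $C$ stands for positive constants that depend only on the fixed quantities of the problem. We write $a\asymp b$ when $a/b$ lies between two such constants. Put
\[
v_h=n^{-1}h^{-2\sigma-1/2}.
\]
The bandwidths \eqref{grid} are chosen so that
\begin{equation}\label{balance}
h(\beta)^{2\beta}=\sqrt{\lambda_n}\,v_{h(\beta)},\qquad t_{N+1}^2=v_{h_{N+1}},
\end{equation}
and the rate in Theorem~\ref{th:main} equals $h(\beta)^\beta$ on $\cT_0$ and $t_{N+1}$ on $\cT_1$. By Plancherel's formula,
\begin{equation}\label{bias}
\|f-J_h*f\|_2^2\le Lh^{2\beta}\exp(-2\alpha h^{-r})\qquad\text{for }f\in\cF(\tau,L).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main} (Upper bound)}]
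We use the following lemma on a single bandwidth, which is proved just afterwards.

\begin{lemma}\label{lem:stat}
There is a constant $B$, depending only on $g$, with the following property. Let $n\ge2$ and $n^{-1/2}\le h\le1$, and put $D_f=\|J_h*f-f_0\|_2^2$ for any density $f$. Then
\begin{enumerate}
\item[\rm(i)] $\esp_fT_{n,h}=D_f$ and $\var_fT_{n,h}\le4Bv_hD_f+4B^2v_h^2$;
\item[\rm(ii)] $\pr_0(|T_{n,h}|>D_{f_0}+4Bxv_h)\le2e^{-x^2/12}$ for $0<x\le h^{-1/2}$.
\end{enumerate}
\end{lemma}

Let $n$ be large. All the $h_i$ then lie in $[n^{-2/5},n^{-\gamma}]$ for a fixed $\gamma>0$.

\emph{First-type error.} Write $\cC^\star=L+4Bz$ with $z\ge4$. At the bandwidth $h_i$, \eqref{bias} gives $D_{f_0}\le Lh_i^{2\betasup}\le Lt_i^2$. Apply (ii) with $x=z\sqrt{\lambda_n}$ for $i\le N$ and with $x=z$ for $i=N+1$. In both cases $xv_{h_i}=zt_i^2$ by \eqref{balance}, so
\[
\pr_0(\Delta_n^\star=1)\le2N(\log n)^{-z^2/12}+2e^{-z^2/12}.
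\]
The first term tends to zero. The second is at most $\epsilon/2$ once $\cC^\star$ is large enough.

\emph{Second-type error.} For each $\tau\in\cT_0\cup\cT_1$ there is an index $i$ such that
\begin{equation}\label{index}
t_i\le C\psi_{n,\tau}\qquad\text{and}\qquad\|f-J_{h_i}*f\|_2^2\le L\psi_{n,\tau}^2\quad\text{for all }f\in\cF(\tau,L).
\end{equation}
On $\cT_1$, take $i=N+1$ and use \eqref{bias}, noting that $\exp(-2\alphamin h^{-\rinf})\le h^{2\betasup}$ for small $h$. On $\cT_0$, take the largest grid point $\beta_i\le\beta$. Then $h_i^\beta\le h(\beta)^\beta=\psi_{n,\tau}$, which gives the second inequality. The first holds because $t_i/h_i^\beta\le n^{\beta-\beta_i}\le n^{(\betasup-\betainf)/(N-1)}\le C$.

Now let $f\in\cF(\tau,L)$ satisfy $\|f-f_0\|_2^2\ge\cC\psi_{n,\tau}^2$, and let $M\ge2\cC^\star$. At the bandwidth $h_i$, the triangle inequality and \eqref{index} give
\[
D_f\ge(\sqrt{\cC}-\sqrt L)^2\psi_{n,\tau}^2\ge Mt_i^2\ge Mv_{h_i}
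\]
as soon as $\cC$ exceeds a constant $\cC^0(M)$. If the test accepts, then $T_{n,h_i}\le\cC^\star t_i^2\le D_f/2$. By (i) and Chebyshev's inequality,
\[
\pr_f(\Delta_n^\star=0)\le\frac{4\var_fT_{n,h_i}}{D_f^2}\le\frac{16B}M+\frac{16B^2}{M^2}.
\]
This is at most $\epsilon/2$ for large $M$, which proves \eqref{up}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:stat}}]
Since $\Phi^g$ is continuous, has no zero and satisfies \eqref{poly}, there is a constant $A$ such that $|\Phi^{K_h}|^2\le Ah^{-2\sigma}$ for all $h\le1$. Since $\sigma>1$, $\Phi^g$ is integrable, so $p=f*g\le\|g\|_\infty<\infty$. Put $B=A\max(2,\|g\|_\infty)$.

The function $\eta_k=K_h(\cdot-Y_k)-J_h*f$ has Fourier transform $\Phi^{K_h}(u)\{e^{iuY_k}-\Phi^p(u)\}$. It is therefore centered under $\pr_f$, and Plancherel's formula gives, for every real $w\in\Lset_2$,
\begin{equation}\label{two}
\|\eta_k\|_2^2\le Bh^{-2\sigma-1},\qquad
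\esp_f\langle\eta_k,w\rangle^2\le\|g\|_\infty\int\langle K_h(\cdot-y),w\rangle^2dy\le Bh^{-2\sigma}\|w\|_2^2 .
\end{equation}
With $b=J_h*f-f_0$, we have $K_h(\cdot-Y_k)-f_0=\eta_k+b$, so
\begin{equation}\label{decomp}
T_{n,h}=D_f+\frac2n\sum_k\langle\eta_k,b\rangle+\frac2{n(n-1)}\sum_{j<k}\langle\eta_j,\eta_k\rangle .
\end{equation}
The scalar products in \eqref{decomp} are centered and pairwise uncorrelated. By \eqref{two}, we have $\esp_f\langle\eta_k,b\rangle^2\le Bh^{-2\sigma}D_f$ and, conditioning on $\eta_j$, also $\esp_f\langle\eta_j,\eta_k\rangle^2\le B^2h^{-4\sigma-1}$. This gives (i).

If $f=f_0$, then $\Phi^b$ vanishes on $[-1/h,1/h]$, so the first sum in \eqref{decomp} is zero. By \eqref{two}, Proposition~\ref{prop:tail} applies to $\xi_k=B^{-1/2}h^\sigma\eta_k$ with $d=1/h$. Hence, outside an event of probability at most $2e^{-x^2/12}$,
\[
|T_{n,h}-D_{f_0}|\le\frac{2Bh^{-2\sigma}}{n(n-1)}\,xnh^{-1/2}\le4Bxv_h .\qedhere
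\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tail}}]
Put $S_k=\sum_{j\le k}\xi_j$, $W_k=\sum_{i<j\le k}\langle\xi_i,\xi_j\rangle$ and $t=xn\sqrt d\le nd$. Let $\nu$ be the first $k$ with $|W_k|>t$, and $\nu=n$ if there is none. Then
\[
W_\nu=\sum_{k=1}^nZ_k,\qquad Z_k=1_{k\le\nu}\langle\xi_k,S_{k-1}\rangle .
\]
The event $\{k\le\nu\}$ is determined by $\xi_1,\dots,\xi_{k-1}$, and on this event
\[
\|S_{k-1}\|^2=\sum_{j<k}\|\xi_j\|^2+2W_{k-1}\le nd+2t\le3nd .
\]
So, given $\xi_1,\dots,\xi_{k-1}$, the variable $Z_k$ is centered, has variance at most $3nd$, and satisfies $|Z_k|\le d\sqrt{3n}\le2n$. Take $s=t/(6n^2d)\le1/(6n)$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\[
\esp\big(e^{\pm sZ_k}\mid\xi_1,\dots,\xi_{k-1}\big)\le e^{3s^2nd},
\qquad\text{and hence}\qquad\esp e^{\pm sW_\nu}\le e^{3s^2n^2d}.
\]
Markov's inequality gives $\pr(|W_n|>t)\le\pr(|W_\nu|>t)\le2e^{-st+3s^2n^2d}=2e^{-x^2/12}$.
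\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main} (Lower bound)}]
Call $h$ dyadic if $h=2^{-k}$ for an integer $k\ge1$. The next lemma says that not knowing which of $m$ dyadic scales carries the perturbation costs a factor $\sqrt{\log m}$. It involves no smoothness class, and its proof closes this section.

\begin{lemma}\label{lem:mix}
Under {\rm(T)} and {\rm(P$'$)}, there is $\kappa>0$, depending only on $c_0$ and $g$, with the following property. Let $\cH$ be a set of $m\ge2$ dyadic numbers in $(0,\kappa]$. For $h\in\cH$, let $\rho_h>0$ satisfy
\[
\rho_h^2\le\kappa\min\big(1,v_h\sqrt{\log m}\big),
\]
and let $\cA_h$ be the set of densities $f$ such that $\|f-f_0\|_2=\rho_h$ and $\Phi^{f-f_0}$ vanishes outside $[-8/h,8/h]$. Then every test $\Delta$ satisfies
\[
\pr_0(\Delta=1)+\max_{h\in\cH}\sup_{f\in\cA_h}\pr_f(\Delta=0)\ge1-3m^{-1/4}.
\]
\end{lemma}

Fix $c'\in(c,1)$ and write $\tau_\beta=(\alpha_0,0,\beta)$. Since $f_0\in\Lset_2$ and $|u|^{2\beta}\le1+|u|^{2\betasup}$, dominated convergence gives $\beta_*\in[\betainf,\betasup)$ such that $\|f_0\|_{\tau_\beta}^2\le c'L$ for all $\beta\in[\beta_*,\betasup]$.

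Let $\cH$ consist of all dyadic numbers in $[h(\beta_*),h(\betasup)]$. Their number is $m\asymp\log n$, so $\log m\sim\lambda_n$. By continuity, each $h\in\cH$ equals $h(\beta)$ for some $\beta\in[\beta_*,\betasup]$. Using \eqref{balance}, we set
\[
\rho_h^2=\cC\psi_{n,\tau_\beta}^2=\cC h^{2\beta}=\cC v_h\sqrt{\lambda_n}.
\]
If $\cC\le\kappa/2$, Lemma~\ref{lem:mix} applies for large $n$. Moreover, every $f\in\cA_h$ satisfies
\[
\|f\|_{\tau_\beta}\le\|f_0\|_{\tau_\beta}+e^{\alpha_0}(8/h)^\beta\rho_h\le\sqrt{c'L}+e^{\alpha_0}8^{\betasup}\sqrt{\cC},
\]
which is at most $\sqrt L$ when $\cC$ is small enough. Then all the sets $\cA_h$ are contained in $H_1(\cC,\cT_0)$. As $m\to\infty$, \eqref{low} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:mix}}]
In this proof the constants $C$ depend only on $c_0$ and $g$.

\emph{The alternatives.} Fix an even $C^\infty$ function $\chi$ that is positive for $1<|u|<8$ and zero elsewhere, and define $\varphi$ by
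\[
\Phi^\varphi(u)=\chi(u)\Big(\sum_{k\in\mathbb Z}\chi^2(u+2\pi k)\Big)^{-1/2}.
\]
The sum is positive because $7>2\pi$. So $\varphi$ is a real Schwartz function with $\int\varphi=0$. Its integer translates are orthonormal, since $\sum_k|\Phi^\varphi(u+2\pi k)|^2=1$. For dyadic $h$,
\begin{equation}\label{envelope}
\sum_{j=1}^{1/h}|\varphi(x/h-j)|\le\frac C{1+x^2}.
\end{equation}
Indeed, $|\varphi(y)|\le C/(1+y^2)$, so the sum is uniformly bounded, and for $|x|\ge2$ each of its $1/h$ terms is at most $Ch^2/x^2$. For $a\in\Rset^{1/h}$ and $\theta\in\{-1,1\}^{1/h}$, put
\[
\delta_{h,a}(x)=\sum_{j=1}^{1/h}a_j\varphi(x/h-j),\qquad f_{h,\theta}=f_0+\rho_h\delta_{h,\theta}.
\]
The Fourier transform of $\delta_{h,a}$ is smooth and supported in $1/h\le|u|\le8/h$, and $\|\delta_{h,\theta}\|_2=1$. By \eqref{envelope} and (T), $f_{h,\theta}\ge0$ if $\kappa$ is small. Hence $f_{h,\theta}\in\cA_h$.

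\emph{An operator bound.} From (T) and $1+(x-y)^2\le2(1+x^2)(1+y^2)$, we get
\[
p_0(x)\ge\frac{c_0}{2(1+x^2)}\int\frac{g(y)}{1+y^2}\,dy .
\]
If $\kappa$ is small, \eqref{poly} and (P$'$) give $|\Phi^g|+|(\Phi^g)'|\le Ch^\sigma$ on $|u|\ge1/h$. Writing $\delta=\delta_{h,a}$ and applying Plancherel's formula twice, we obtain
\begin{align*}
\int\frac{(g*\delta)^2}{p_0}
&\le C\int\big(|\Phi^g\Phi^\delta|^2+|(\Phi^g\Phi^\delta)'|^2\big)
\le Ch^{2\sigma}\int(1+x^2)\delta^2(x)\,dx\\
&\le Ch^{2\sigma}\sum_ja_j^2\int|\varphi(x/h-j)|\,dx\le Ch^{2\sigma+1}|a|^2 .
\end{align*}
The third inequality is Cauchy--Schwarz combined with \eqref{envelope}. Define a linear map $Q_h:\Rset^{1/h}\to\Lset_2$ by $Q_ha=\rho_h(g*\delta_{h,a})/\sqrt{p_0}$. For small $\kappa$, its operator norm satisfies
\begin{equation}\label{op}
n\|Q_h\|^2\le Cn\rho_h^2h^{2\sigma+1}\le\sqrt{h\log m}.
\end{equation}

\emph{The second moment.} Let $\ell_h$ be the average of $d\pr_{f_{h,\theta}}/d\pr_0$ over all $\theta$, and let $\ell=m^{-1}\sum_{h\in\cH}\ell_h$. Take $h\le h'$ in $\cH$, and let $\theta,\theta'$ be independent uniform sign vectors of dimensions $1/h$ and $1/h'$. The perturbations have integral zero, so
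\[
0\le\int\frac{(f_{h,\theta}*g)(f_{h',\theta'}*g)}{p_0}=1+\langle Q_h\theta,Q_{h'}\theta'\rangle\le\exp\big(\theta\cdot Q_h^*Q_{h'}\theta'\big).
\]
We raise this to the power $n$ and average over $\theta$, using $\cosh y\le e^{y^2/2}$. Since $|\theta'|^2=1/h'$, the bound \eqref{op} then gives
\[
\esp_0(\ell_h\ell_{h'})\le\esp_{\theta'}\exp\Big(\frac{n^2}2|Q_h^*Q_{h'}\theta'|^2\Big)
\le\exp\Big(\frac{\log m}2\sqrt{h/h'}\Big)\le1+\sqrt m\,\sqrt{h/h'} .
\]
The last step uses the convexity of $y\mapsto m^{y/2}$ on $[0,1]$. The elements of $\cH$ are distinct powers of two, so summing over all pairs yields
\[
\esp_0(\ell-1)^2=\esp_0\ell^2-1\le\frac1{\sqrt m}\sum_{k\in\mathbb Z}2^{-|k|/2}\le\frac6{\sqrt m}.
\]
Finally, a supremum dominates an average, so the sum of errors in the statement is at least
\[
\pr_0(\Delta=1)+\esp_0(\ell\,1_{\Delta=0})\ge1-\esp_0|\ell-1|\ge1-3m^{-1/4}.\qedhere
\]
\end{proof}

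\appendix
\section{Proof for a supersmooth null density}

This appendix is not needed for Theorem~\ref{th:main}. It applies the same two lemmas to other bandwidths. Throughout, $n$ is large.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:super} (Upper bound)}]
For $i\le N$, \eqref{bias} still gives $D_{f_0}\le Lh_i^{2\betasup}\le Lt_i^2$. So the first $N$ statistics contribute $o(1)$ to the first-type error, and they provide \eqref{index} on $\cT_0$, exactly as before.

Consider the pairs \eqref{grid2}. Uniformly in $i$, the number $1/h_{N+i}$ lies between two positive powers of $\log n$, and $t_{N+i}^2\asymp v_{h_{N+i}}\sqrt{\log\lambda_n}$. If $f\in\cF(\tau,L)$ with $\tau\in\cT_1$ and $r\ge r_i$, then \eqref{bias} and $c_1\le\alphamin$ give
\begin{equation}\label{bias2}
\|f-J_{h_{N+i}}*f\|_2^2\le L\exp\big(-2\alphamin h_{N+i}^{-r_i}\big)\le L/n .
\end{equation}
This applies to $f_0$ for every $i$, so $D_{f_0}\le Lt_{N+i}^2$. Use Lemma~\ref{lem:stat}(ii) with $x=4\sqrt{\log\lambda_n}$. For large $\cC^\star$, the new statistics contribute at most $2N'\lambda_n^{-4/3}=o(1)$ to the first-type error.

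For $\tau\in\cT_1$, take the largest grid point $r_i\le r$. Since $r-r_i\le C/\lambda_n$,
\[
\frac{t_{N+i}}{\psi_n(r)}=\exp\Big\{\frac{(4\sigma+1)(r-r_i)\lambda_n}{4rr_i}\Big\}\le C .
\]
Together with \eqref{bias2}, this gives \eqref{index} for the index $N+i$. As $t_{N+i}^2\ge v_{h_{N+i}}$, the bound on the second-type error in Section~\ref{sec:proofs} applies without change.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:super} (Lower bound)}]
Fix $c'\in(c,1)$ and write $\tau_r=(\alpha_0,r,\beta_0)$. Since $|u|^r\le1+|u|^{\rsup}$, dominated convergence gives $r_*\in[\rinf,\rsup)$ such that $\|f_0\|_{\tau_r}^2\le c'L$ for all $r\in[r_*,\rsup]$. Let $\cH$ consist of the dyadic numbers of the form
\[
h=8\Big(\frac{\log n}{4\alpha_0}\Big)^{-1/r},\qquad r\in[r_*,\rsup],
\]
and put $\rho_h^2=\cC\psi_n(r)^2$ for the corresponding $r$. There are $m\asymp\lambda_n$ such numbers. Uniformly over them, $\psi_n(r)^2\asymp v_h\sqrt{\log m}$ and $\psi_n(r)\to0$, so Lemma~\ref{lem:mix} applies when $\cC$ is small. Since $\exp\{2\alpha_0(8/h)^r\}=\sqrt n$, every $f\in\cA_h$ satisfies
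\[
\|f-f_0\|_{\tau_r}^2\le(8/h)^{2\beta_0}\sqrt n\,\rho_h^2\le n^{-1/2}(\log n)^C=o(1).
\]
Hence $\cA_h\subset H_1(\cC,\cT_1)$ for all $h\in\cH$, and the result follows because $m\to\infty$.
\end{proof}

\end{document}
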